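\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\N}{\mathbb{N}}
\let\le\leqslant
\let\ge\geqslant

\title{Coarsely universal graphs for minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ulam asked whether some countable planar graph contains all the others, and Pach showed in 1981 that none contains them all as subgraphs. We settle the large-scale version of this question. If every countable connected planar graph coarsely embeds in a countable graph $U$, then $U$ contains the infinite clique as a $K$-fat minor for every $K$. In particular, no planar graph is universal for coarse or quasi-isometric embeddings. We also prove a finite version: a graph with no $K$-fat $K_t$-minor in which all connected planar graphs on at most $n$ vertices embed with bounded distortion has $2^{\Omega(n)}$ vertices. This is optimal up to the constant in the exponent. Together with a simple construction for graphs of bounded treewidth, these results give a dichotomy for all minor-closed classes.
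\end{abstract}

\section{Introduction}

A graph $U$ is \emph{universal} for a class of graphs if it contains every member of the class. The main question is how much of the structure of the class such a graph can keep, and the answer depends on the meaning of ``contains''.

\paragraph{Countable universal graphs}
Ulam asked whether there is a planar universal graph for the countable planar graphs. For subgraphs, Pach \cite{Pach} proved that there is none. For minors, Diestel and K\"uhn \cite{DK} constructed one. For topological minors the answer is again negative, as shown by Lehner \cite{Lehner} and Krill \cite{Krill}; see \cite{Geo} for other classes. Huynh, Mohar, \v{S}\'amal, Thomassen and Wood strengthened Pach's theorem as follows.

\begin{theorem}[\cite{HMSTW}]\label{thm:hmstw}
A countable graph that has every countable planar graph as a subgraph has a $K_{\aleph_0}$-minor.
\end{theorem}

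\paragraph{Finite universal graphs}
In the finite setting, the issue is the size of $U$. Bergold, Ir\v{s}i\v{c}, Lauff, Orthaber, Scheucher and Wesolek \cite{BILOSW} showed that a planar graph having all $n$-vertex planar graphs as subgraphs has exponential order. Bastide, Esperet, Groenland, Hilaire, Rambaud and Wesolek \cite{BEGHRW} extended this to all $K_t$-minor-free hosts. Universal graphs that preserve distances, with no constraint on their structure, were studied by Esperet, Gavoille and Groenland \cite{EGG}.

\paragraph{Coarse universal graphs}
Coarse graph theory \cite{GP} studies graphs up to bounded changes of their metric. Subgraphs are then replaced by \emph{coarse embeddings}, which include quasi-isometric embeddings. Minors are replaced by \emph{$K$-fat minors}, whose pieces must lie at distance at least $K$ from each other. A graph is an \emph{asymptotic minor} of $U$ if it is a $K$-fat minor of $U$ for every $K$. (Precise definitions are in Section~\ref{sec:prel}.) Coarse universality has been studied for groups: Tucker-Drob \cite{TD} recently proved Thomas's conjecture that there is no universal quasi-isometry class of finitely generated groups. For planar graphs, Ulam's question takes the following form.

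\begin{problem}\label{pb:inf}
Is there a countable planar graph in which every countable connected planar graph coarsely embeds? If not, is there such a host that excludes some asymptotic minor?
\end{problem}

\begin{problem}\label{pb:fin}
Is there a planar graph of polynomial order in which all connected $n$-vertex planar graphs embed with bounded distortion?
\end{problem}

We have not found these two questions stated or answered in the literature, and the results above do not apply to them. A coarse embedding may collapse or stretch any feature of bounded size. For instance, the exponentially many triangulations of a grid, which give the lower bound of \cite{BEGHRW}, all embed with bounded distortion in the grid itself. Moreover, an ordinary clique minor in the host says nothing about its large-scale geometry.

\subsection{Our results}

We answer both problems negatively.

\begin{theorem}\label{thm:inf}
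Let $U$ be a countable graph in which every countable connected planar graph of maximum degree at most $4$ coarsely embeds. Then $K_{\aleph_0}$ is a $K$-fat minor of $U$ for every $K$.
\end{theorem}

No uniformity is assumed here: each planar graph may be embedded with its own, arbitrarily bad, control on distances. In the finite version, a \emph{$D$-embedding} is a quasi-isometric embedding with constant $D$.

\begin{theorem}\label{thm:fin}
For all positive integers $K,t,D$ there is $c>0$ such that the following holds for all large $n$. Let $U$ be a finite graph with no $K$-fat $K_t$-minor. If every connected planar graph with at most $n$ vertices and maximum degree at most $4$ has a $D$-embedding in $U$, then $|V(U)|\ge 2^{cn}$.
\end{theorem}

The disjoint union of all connected planar graphs on at most $n$ vertices is planar and has order $2^{O(n)}$. So Theorem~\ref{thm:fin} is best possible up to the value of $c$. For graphs of bounded treewidth, on the other hand, good hosts exist even if distances must be preserved exactly.

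\begin{theorem}\label{thm:tw}
Let $w\ge1$. There is a countable graph of treewidth at most $w$ in which every countable connected graph of treewidth at most $w$ embeds isometrically. For every $n\ge2$, there is a graph of treewidth at most $3w+2$ and order $2^{O(w^2\log^2 n)}$ in which every connected graph of treewidth at most $w$ on at most $n$ vertices embeds isometrically.
\end{theorem}

A minor-closed class that misses some planar graph has bounded treewidth \cite{RS}. A countable graph whose finite subgraphs have treewidth at most $w$ has treewidth at most $w$, by a theorem of Thomas (see \cite{KT}). We thus obtain the following dichotomy.

\begin{corollary}
Let $\mathcal G$ be a minor-closed class of finite graphs, and let $\mathcal G^\infty$ consist of the countable connected graphs whose finite subgraphs lie in $\mathcal G$.
\begin{itemize}
\item If $\mathcal G$ misses some planar graph, then all graphs of $\mathcal G^\infty$ embed isometrically in one countable graph of bounded treewidth. Its members on at most $n$ vertices embed isometrically in a graph of bounded treewidth and order $2^{O(\log^2n)}$.
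\item Otherwise, every countable graph in which all graphs of $\mathcal G^\infty$ coarsely embed has $K_{\aleph_0}$ as an asymptotic minor. Every graph excluding a fixed $K$-fat clique minor, in which the members of $\mathcal G^\infty$ on at most $n$ vertices embed with bounded distortion, has order $2^{\Omega(n)}$.
\end{itemize}
\end{corollary}

\subsection*{Proof technique of the main results}

The overall strategy comes from \cite{HMSTW}, and from \cite{BEGHRW} in the finite case. If the host is small, then two different planar graphs must overlap in it. One of them then provides \emph{jumps} over the other, and enough jumps yield a clique minor, as in proofs of the flat wall theorem \cite{KTW}.

Our planar graphs are \emph{tubes}, that is, cylinders of varying circumference. They have bounded faces and cannot be cut into two large parts by a small set. This gives the following alternative for two coarsely embedded tubes that overlap. Either the second one contains a path that leaves a neighbourhood of the first and returns far away, which gives a jump, or it stays close to the first throughout. In the latter case we obtain a Lipschitz map with bounded fibres from one tube to the other, which we rule out by comparing volumes. In the countable case we use tubes with incomparable growth. In the finite case we write a word along the tube, using bulges of different sizes as letters, and show that such a map can only relate few words.

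\subsection*{Organisation of the paper}

Section~\ref{sec:prel} contains the definitions, and Section~\ref{sec:tw} the proof of Theorem~\ref{thm:tw}. In Section~\ref{sec:jumps} we introduce tubes and jumps. Theorems~\ref{thm:inf} and~\ref{thm:fin} are proved in Sections~\ref{sec:inf} and~\ref{sec:fin}. Section~\ref{sec:ccl} lists some open problems.

\section{Preliminaries}\label{sec:prel}

All graphs are simple and finite or countably infinite. We write $\N=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$. The distance in a graph $G$ is denoted by $d_G$. The distance between two subgraphs or sets of vertices is the least distance between their vertices.

Let $G$ be connected, let $L\ge1$ be an integer, and let $\rho\colon\N\to\N$ be nondecreasing. A map $f\colon V(G)\to V(U)$ is an \emph{$(L,\rho)$-embedding} if for all $u,v\in V(G)$ and $r\in\N$,
\begin{itemize}
\item $d_U(f(u),f(v))\le L\cdot d_G(u,v)$, and
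\item $d_U(f(u),f(v))\le r$ implies $d_G(u,v)\le\rho(r)$.
\end{itemize}
It is a \emph{coarse embedding} if it is an $(L,\rho)$-embedding for some $L$ and $\rho$. It is a \emph{$D$-embedding} if we can take $L=D$ and $\rho(r)=D(r+1)$. Every quasi-isometric embedding is a $D$-embedding, where $D$ depends only on its multiplicative and additive constants.

Given an $(L,\rho)$-embedding $f$, we fix for each edge $uv$ of $G$ a path of length at most $L$ from $f(u)$ to $f(v)$. For a connected subgraph $X$ of $G$, we let $f[X]$ be the union of $f(V(X))$ and of the paths fixed for the edges of $X$. It is connected, and each of its vertices is within distance $L$ of $f(V(X))$.

For $K\ge1$, a graph $H$ is a \emph{$K$-fat minor} of $U$ if there are connected subgraphs $B_x$ of $U$, for $x\in V(H)\cup E(H)$, such that
\begin{itemize}
\item $B_v$ meets $B_e$ whenever $v$ is an end of $e$, and
\item $d_U(B_x,B_y)\ge K$ for all other pairs of distinct $x,y$.
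\end{itemize}
A $K$-fat minor is in particular a minor, so planar graphs have no $K$-fat $K_5$-minor.

\section{Isometric hosts for bounded treewidth}\label{sec:tw}

We build a tree-decomposition that contains all possible tree-decompositions. This is done for subgraphs in \cite{HMSTW,BEGHRW}; here each bag also records a metric. We need the following result.

\begin{lemma}[\cite{Bod}]\label{lem:bod}
Every $n$-vertex graph of treewidth at most $w$ has a tree-decomposition of width at most $3w+2$ whose tree is rooted, binary and of depth $O(\log n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $b=w+1$ in the countable case and $b=3w+3$ in the finite case. We construct a rooted tree whose nodes carry a bag of at most $b$ vertices and an integer-valued metric on this bag. The root has an empty bag. Consider a node with bag $B$. For each $S\subseteq B$, and each way of extending the metric on $S$ to an integer-valued metric on $S$ together with at most $b-|S|$ new vertices, we create children carrying this extension. Each child has its own new vertices.

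In the countable case we create $\aleph_0$ children for each extension and continue forever. In the finite case we only use distances up to $n$, create two children for each extension, and stop one level below the depth given by Lemma~\ref{lem:bod}. Each node then has $n^{O(w^2)}$ children, so there are $2^{O(w^2\log^2n)}$ vertices. In both cases, two vertices are adjacent in $U$ if they are at distance $1$ in some bag. The bags form a tree-decomposition of $U$ of width less than $b$.

Let $G$ be a graph to be embedded. Take a rooted tree-decomposition of $G$ with bags of size at most $b$, given by Lemma~\ref{lem:bod} in the finite case, and equip each bag with the metric $d_G$. Working from the top down, we can copy this decomposition into our tree, with its root at a child of our root. This identifies $G$ with a subgraph of $U$, so $d_U\le d_G$ on $V(G)$.

For the converse, fix $v\in V(G)$ and set $\psi(u)=d_G(v,u)$ for $u\in V(G)$. This function is $1$-Lipschitz on every bag used by the copy. We extend it to the other bags from the top down. If such a bag has metric $\mu$ and shares the set $S$ with its parent, we set $\psi(u)=\min_{s\in S}(\psi(s)+\mu(s,u))$ for its new vertices, or $\psi(u)=0$ if $S=\emptyset$. Now $\psi$ is $1$-Lipschitz on every bag, so it changes by at most $1$ along each edge of $U$. Hence $d_U(v,u)\ge\psi(u)=d_G(v,u)$ for all $u\in V(G)$.
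\end{proof}

\section{Tubes and jumps}\label{sec:jumps}

A \emph{profile} is a function $k$, from $\N$ or from a finite initial interval of $\N$ to $\{2,3,\dots\}$, such that $|k(h+1)-k(h)|\le1$ for all $h$. The \emph{tube} $T$ with profile $k$ has as vertices the pairs $(h,\theta)$, where $\theta\in\mathbb R/\mathbb Z$ is a multiple of $2^{-k(h)}$. We call $h$ the \emph{height} and $\theta$ the \emph{angle} of the vertex, and write $h(v)$ for the height of $v$. The vertices of height $h$ form a cycle of length $2^{k(h)}$, in the order of their angles; this is \emph{level} $h$. In addition, $(h,\theta)$ is adjacent to $(h+1,\theta)$ whenever both are vertices. These edges form the \emph{lines} of $T$. For an interval $I$, we write $T[I]$ for the subgraph induced by the vertices with height in $I$.

Drawing the levels as concentric circles shows that tubes are planar. They are connected and have maximum degree at most $4$. We will repeatedly use the following fact: along a path of length $\ell$ the height changes by at most $\ell$, and if the profile is at least $\kappa$ along the path, then the angle changes by at most $\ell2^{-\kappa}$.

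\subsection{Fat minors in a tube with jumps}

We first show that $t$ lines can be rerouted, while staying far from each other, so that two prescribed lines pick up two prescribed vertices.

\begin{lemma}\label{lem:reroute}
For all $t\ge2$ and $\Delta\ge1$ there are integers $\sigma$, $M$ and $k_0$, with $2^{k_0}\ge\Delta2^t$, such that the following holds. Let $T$ be a tube and let $a,b$ be vertices with $d_T(a,b)>M$. Let $I$ be an interval of heights of $T$ containing all integers within $\sigma$ of $h(a)$ or $h(b)$. Suppose that the profile is at least $k_0$ at all heights within $\Delta$ of $I$. Then for any distinct $i,j\in[t]$ there are connected subgraphs $X_1,\dots,X_t$ of $T[I]$ such that:
\begin{enumerate}
\item $a\in X_i$ and $b\in X_j$;
\item $X_1,\dots,X_t$ are pairwise at distance at least $\Delta$ in $T$;
\item $X_\ell$ is obtained from the line of angle $2^{-\ell}$ in $T[I]$ by replacing one or two subpaths by connected subgraphs containing their ends, and these subpaths and subgraphs only use heights at distance less than $\sigma$ from $h(a)$ or $h(b)$.
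\end{enumerate}
\end{lemma}

\begin{proof}
Choose $p$ with $2^p\ge2\Delta$, and set
\[
s=(2t+1)^t,\quad \eta=(s+1)\Delta,\quad \sigma=3\eta,\quad M=3\eta+(t+1)2^{p+7\eta},\quad k_0=p+2t+2.
\]
If $|h(a)-h(b)|\le3\eta$ we treat $\{a,b\}$ as one group, and otherwise we treat $\{a\}$ and $\{b\}$ as two groups. For a group with least and greatest heights $h^-$ and $h^+$, its \emph{window} is $W=[h^--\eta,h^++\eta]$. Let $W^+$ be obtained by extending $W$ by $\Delta$ at both ends. Then $W^+\subseteq I$ has length at most $7\eta$, and it does not meet the window of the other group, if there is one. Outside the windows, $X_\ell$ follows the line of angle $2^{-\ell}$.

Consider one group. Let $\kappa\ge k_0$ be the minimum of the profile on $W^+$, and let $\delta=2^{p-\kappa}$. Call the multiples of $\delta$ \emph{columns}. Each column is the angle of a line running through all of $W^+$. There are more than $2t$ columns, and they include $2^{-1},\dots,2^{-t}$. For $v$ in the group, let $c(v)$ be a column nearest to the angle of $v$.

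Suppose that the group is $\{a,b\}$. In $W^+$, an arc of a level spanning an angle $\delta$ has at most $2^{p+7\eta}$ edges. If $c(a)$ and $c(b)$ were within $t\delta$ of each other, we would thus have $d_T(a,b)\le M$. So both arcs between $c(a)$ and $c(b)$ contain at least $t$ other columns.

A \emph{placement} puts tokens $1,\dots,t$ on distinct columns, in the same cyclic order as the \emph{home} placement $\ell\mapsto2^{-\ell}$. By the previous paragraph, there is a placement $C$ with token $i$ on $c(a)$ if $a$ is in the group, and token $j$ on $c(b)$ if $b$ is in the group. Let $Z$ consist of the columns used by these two placements and one further column, so that $t+1\le|Z|\le2t+1$. A \emph{move} slides one token to a cyclically adjacent element of $Z$ that is unoccupied.

Any two placements in $Z$ are connected by moves. Indeed, as some element of $Z$ is unoccupied, we can advance all tokens by one step. So we can bring token $1$ to any position, and then line up the other tokens next to it. There are at most $s$ placements in $Z$, so at most $s$ moves lead from the home placement to $C$.

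We let $X_\ell$ trace token $\ell$ as the height increases through $W$. It follows the line of its current column, and an arc of the current level when the token moves. We perform the moves at heights among $h^--s\Delta,\dots,h^--2\Delta,h^--\Delta$, and undo them at heights among $h^++\Delta,h^++2\Delta,\dots,h^++s\Delta$, with at most one move per height. Finally, for each $v$ in the group, we add the shortest arc of level $h(v)$ from $v$ to $c(v)$ to the subgraph tracing the token on $c(v)$. Properties 1 and 3 hold.

Suppose that a path of length less than $\Delta$ joins $u\in X_\ell$ to $u'\in X_{\ell'}$, with $\ell\ne\ell'$. If neither $u$ nor $u'$ lies in a window, their angles differ by at least $2^{-t}\ge\Delta2^{-k_0}$, which is impossible. So we can assume that $u$ lies in a window $W$. The path then stays in $W^+$, so the angles of $u$ and $u'$ differ by less than $\Delta2^{-\kappa}\le\delta/2$.

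At most one move takes place between the heights $h(u)$ and $h(u')$, these included. If there is one, then this range of heights avoids $[h^-,h^+]$. In this range the moving token stays in an arc between two columns that contains no other token, so the two angles differ by at least $\delta$. If there is no move, then the tokens sit on distinct columns. The arcs added for $a$ and $b$ span an angle at most $\delta/2$ each, and if both lie in $W$ then $c(a)$ and $c(b)$ are more than $2\delta$ apart. So the two angles differ by at least $\delta/2$. Both cases are contradictory, which proves property 2.
\end{proof}

For the rest of this section, fix $K\ge1$ and an $(L,\rho)$-embedding $f$ of a tube $T$ in a graph $U$. Set
\begin{equation}\label{eq:R}
R=K+2L\qquad\text{and}\qquad\Delta=\rho(2R)+1.
\end{equation}
A \emph{jump over $f$} is a finite connected subgraph $J$ of $U$ together with two vertices $a,b$ of $T$, its \emph{feet}, such that
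\begin{itemize}
\item $J$ contains $f(a)$ and $f(b)$, and
\item every $v\in V(T)$ with $d_U(f(v),J)\le K+L$ is at distance less than $\Delta$ from $a$ or $b$ in $T$.
\end{itemize}
The \emph{span} of the jump is $d_T(a,b)$.

\begin{lemma}\label{lem:model}
Let $H$ be a graph. Let $X_v$, for $v\in V(H)$, be connected subgraphs of $T$ that are pairwise at distance at least $\Delta$. Let $J_e$, for $e\in E(H)$, be jumps over $f$ that are pairwise at distance at least $K$ in $U$. If each $J_{uv}$ has one foot in $X_u$ and the other in $X_v$, then $H$ is a $K$-fat minor of $U$.
\end{lemma}

\begin{proof}
Take $B_v=f[X_v]$ and $B_e=J_e$. If $d_U(B_u,B_v)<K$, then $f(V(X_u))$ and $f(V(X_v))$ are within distance $R$. So $d_T(X_u,X_v)\le\rho(R)<\Delta$, and $u=v$. If $d_U(B_x,J_{uv})<K$ for a vertex $x$ of $H$, then the image of some vertex of $X_x$ is within $K+L$ of $J_{uv}$. This vertex is at distance less than $\Delta$ from $X_u$ or $X_v$, so $x\in\{u,v\}$.
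\end{proof}

\begin{corollary}\label{cor:finitejumps}
Let $\sigma,M,k_0$ be given by Lemma~\ref{lem:reroute} for $t$ and $\Delta$. Suppose that $T$ is finite and that its profile is at least $k_0$ everywhere. Suppose that there are $\binom t2+2$ jumps over $f$ of span more than $M$, pairwise at distance at least $K$, such that the heights of feet of different jumps differ by more than $2\sigma+\Delta$. Then $K_t$ is a $K$-fat minor of $U$.
\end{corollary}

\begin{proof}
At most two jumps have a foot whose height is within $\sigma$ of the first or last height of $T$. Assign $\binom t2$ of the other jumps to the edges of $K_t$. For the jump assigned to $ij$, apply Lemma~\ref{lem:reroute} to its feet, with $I$ the set of all heights.

The replacements made for different jumps use heights more than $\Delta$ apart. We can thus perform all of them at once, which gives connected subgraphs $X_1,\dots,X_t$. Two vertices of these subgraphs at distance less than $\Delta$ both belong to the subgraphs produced by a single application of the lemma. So $X_1,\dots,X_t$ are pairwise at distance at least $\Delta$, and Lemma~\ref{lem:model} applies.
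\end{proof}

\subsection{Finding jumps}

The next lemma says that a small ball does not separate a wide tube. We write $\beta(m)=2(m+1)4^m$.

\begin{lemma}\label{lem:box}
Let $m\ge1$, and let $a$ be a vertex of a tube $T'$ whose profile at $h(a)$ is at least $2m+3$. Then there is a set $\Omega\subseteq V(T')$ such that:
\begin{enumerate}
\item $\Omega$ contains all vertices within distance $m$ of $a$;
\item every vertex of $\Omega$ is within distance $\beta(m)$ of $a$, and has height within $m$ of $h(a)$;
\item $T'[I]-\Omega$ is connected for every interval $I$ of heights.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa+m$ be the value of the profile at $h(a)$. At all heights within $m$ of $h(a)$, the profile lies between $\kappa$ and $\kappa+2m$. Let $\Omega$ consist of the vertices at these heights whose angle is within $m2^{-\kappa}$ of the angle of $a$. The first property follows.

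From $a$ we reach an angle that is a multiple of $2^{-\kappa}$ in at most $2^m$ steps. We then reach the height of any given vertex of $\Omega$ in at most $m$ steps along a line, and the vertex itself in at most $(m+1)2^{-\kappa}2^{\kappa+2m}$ steps along its level. The total is at most $\beta(m)$.

Finally, $m2^{-\kappa}\le1/8$, so one of the lines of angle $0,\frac14,\frac12,\frac34$ avoids $\Omega$. This line runs through all levels, and what remains of each level after deleting $\Omega$ is a path or a cycle meeting it.
\end{proof}

Now let $g$ be an $(L,\rho')$-embedding of a second tube $T'$ in $U$. A vertex $u$ of $T'$ is \emph{near} if $d_U(g(u),f(V(T)))\le R$, and \emph{far} otherwise. An \emph{excursion} is a path in $T'$ whose ends are near and whose internal vertices are far. Its \emph{span} is the distance in $T'$ between its ends.

\begin{lemma}\label{lem:excursion}
Let $M\in\N$ and let $P$ be an excursion of span more than $\rho'(LM+2R)$. Then there is a jump over $f$ of span more than $M$, all of whose vertices are within distance $R$ of $g(V(P))$.
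\end{lemma}

\begin{proof}
Let $p,q$ be the ends of $P$. Choose $a,b\in V(T)$ and paths of length at most $R$ from $g(p)$ to $f(a)$ and from $g(q)$ to $f(b)$. Let $J$ be the union of these two paths and $g[P]$. If $d_T(a,b)\le M$, then $d_U(g(p),g(q))\le LM+2R$, which contradicts the assumption on the span of $P$.

Let $v\in V(T)$ satisfy $d_U(f(v),J)\le K+L$. If $f(v)$ is within $K+L$ of one of the two added paths, then it is within $2R$ of $f(a)$ or $f(b)$. Otherwise it is within $K+2L=R$ of $g(u)$ for some $u\in V(P)$. Then $u$ is near, so $u\in\{p,q\}$, and again $f(v)$ is within $2R$ of $f(a)$ or $f(b)$. Thus $v$ is within $\rho(2R)<\Delta$ of $a$ or $b$.
\end{proof}

\begin{lemma}\label{lem:close}
Let $m\ge1$ and let $I$ be an interval of heights of $T'$. Suppose that
\begin{enumerate}
\item $T'[I]$ contains two near vertices whose heights differ by more than $2m$;
\item the profile of $T'$ is at least $2m+3$ at the height of every near vertex of $T'[I]$ that has a far neighbour; and
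\item $T'[I]$ contains no excursion of span more than $m$.
\end{enumerate}
Then $d_U(g(u),f(V(T)))\le R+L\beta(m)$ for every vertex $u$ of $T'[I]$.
\end{lemma}

\begin{proof}
We may assume that $u$ is far. Let $C$ be the component containing $u$ of the subgraph of $T'[I]$ induced by the far vertices. Let $Y$ be the set of near vertices of $T'[I]$ with a neighbour in $C$. It is nonempty, as $T'[I]$ is connected and has a near vertex. Any two vertices of $Y$ are the ends of an excursion in $T'[I]$, so they are within distance $m$.

Choose $a\in Y$ and let $\Omega\supseteq Y$ be given by Lemma~\ref{lem:box}. One of the two near vertices from the first assumption is not in $\Omega$. If $u\notin\Omega$, then some path of $T'[I]-\Omega$ leads from $u$ to that vertex. The first near vertex on this path belongs to $Y\subseteq\Omega$, a contradiction. Hence $u\in\Omega$, so $u$ is within distance $\beta(m)$ of the near vertex $a$.
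\end{proof}

\section{Infinite fat cliques in countable hosts}\label{sec:inf}

We start with an uncountable family of tubes whose growth rates are incomparable. Let $n_i=(i+3)!$ for $i\ge1$. For a set $A$ of positive integers, define a profile by $k_A(0)=2$ and
\[
k_A(h+1)=\begin{cases}
k_A(h)+1&\text{if $h=n_i$ for some $i$, or $n_i<h<2n_i$ for some $i\in A$,}\\
k_A(h)&\text{otherwise.}
\end{cases}
\]
This profile is nondecreasing and tends to infinity. Let $T_A$ be the corresponding tube, and let $o=(0,0)$.

\begin{lemma}\label{lem:growth}
If $A'\setminus A$ is infinite, then there is no Lipschitz map $\varphi\colon V(T_{A'})\to V(T_A)$ whose fibres have bounded size.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is $\lambda$-Lipschitz and has fibres of size at most $F$. Let $i\in A'\setminus A$ be large. Level $2n_i$ of $T_{A'}$ has at least $2^{n_i}$ vertices. Every vertex of positive height is within distance $2$ of the previous level, so these vertices are within distance $4n_i+2$ of $o$. Their images thus have height at most $h(\varphi(o))+\lambda(4n_i+2)\le n_{i+1}$.

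As $i\notin A$, we have $k_A(h)\le 2n_{i-1}+3\le n_i/2$ for all $h\le n_{i+1}$. Therefore $2^{n_i}\le F(n_{i+1}+1)2^{n_i/2}$, which is false for large $i$.
\end{proof}

Identify the positive integers with the finite binary strings, and let $\mathcal A$ be the family of all sets of prefixes of infinite binary sequences. Then $\mathcal A$ is uncountable, and $A'\setminus A$ is infinite for any distinct $A,A'\in\mathcal A$. We can now show that some tube has long jumps arbitrarily far out.

\begin{lemma}\label{lem:farjumps}
Let $U$ be a countable graph in which $T_A$ coarsely embeds for every $A\in\mathcal A$. Then there are $A\in\mathcal A$ and an $(L,\rho)$-embedding $f$ of $T_A$ in $U$ with the following property. For all positive integers $K,M,r$, there is a jump over $f$ (with respect to $K$) of span more than $M$ that lies at distance more than $r$ from $f(o)$.
\end{lemma}

\begin{proof}
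For each $A\in\mathcal A$, fix an $(L_A,\rho_A)$-embedding $f_A$ of $T_A$ in $U$. The \emph{$n$-record} of $A$ consists of $L_A$, the restrictions of $\rho_A$ and $k_A$ to $\{0,\dots,n\}$, and the restriction of $f_A$ to the vertices of height at most $n$. For each $n$ there are countably many possible $n$-records, so only countably many sets have an $n$-record shared by no other set. Hence there is $A\in\mathcal A$ that shares its $n$-record with another set for every $n$. Write $T,k,f,L,\rho$ for $T_A,k_A,f_A,L_A,\rho_A$.

Given $K,M,r$, let $R$ be as in \eqref{eq:R} and let $m=\rho(LM+2R)+1$. Choose
\[
n>\max\{LM+2R,\ r+R,\ \rho(r+R),\ 2m\}
\]
such that $k(n)\ge2m+3$. Let $A'\ne A$ have the same $n$-record as $A$, and write $T',g,\rho'$ for $T_{A'},f_{A'},\rho_{A'}$. All vertices of $T'$ of height at most $n$ are near. So the first two assumptions of Lemma~\ref{lem:close} hold with $I=\N$.

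Suppose that $T'$ has no excursion of span more than $m$, and let $R'=R+L\beta(m)$. By Lemma~\ref{lem:close}, each $u\in V(T')$ has a vertex $\varphi(u)\in V(T)$ with $d_U(g(u),f(\varphi(u)))\le R'$. Adjacent vertices of $T'$ are mapped by $\varphi$ to vertices within distance $\rho(2R'+L)$, so $\varphi$ is Lipschitz. Its fibres have diameter at most $\rho'(2R')$ in a graph of maximum degree at most $4$, so they have bounded size. This contradicts Lemma~\ref{lem:growth}.

So there is an excursion $P$ of span more than $m>\rho'(LM+2R)$. It has an internal vertex, and far vertices have height more than $n$. Hence all vertices of $P$ have height at least $n>\rho(r+R)=\rho'(r+R)$. It follows that $g(V(P))$ is at distance more than $r+R$ from $g(o)=f(o)$. Lemma~\ref{lem:excursion} gives the desired jump.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Let $T=T_A$ and $f$ be given by Lemma~\ref{lem:farjumps}, and let $k=k_A$. Fix $K$, and let $\Delta$ be as in \eqref{eq:R}. Take the positive integers as the vertices of $K_{\aleph_0}$, and enumerate its edges as $e_1,e_2,\dots$. Let $t_j$ be the largest end of $e_1,\dots,e_j$, and let $\sigma_j,M_j,k_j$ be the three constants given by Lemma~\ref{lem:reroute} for $t_j$ and $\Delta$.

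We choose heights $y_1<y_2<\cdots$ with $k(y_j-\Delta)\ge k_j$, and jumps $J_1,J_2,\dots$. Start with any suitable $y_1$. Given $y_j$, Lemma~\ref{lem:farjumps} provides a jump $J_j$ of span more than $M_j$ that is at distance at least $K$ from $J_1,\dots,J_{j-1}$ and avoids the images of all vertices of height at most $y_j+\sigma_j+\Delta$. In particular, its feet have height more than $y_j+\sigma_j+\Delta$. We then choose $y_{j+1}$ to exceed the heights of both feet by more than $\sigma_j+\Delta$, with $k(y_{j+1}-\Delta)\ge k_{j+1}$.

Apply Lemma~\ref{lem:reroute} to the feet of $J_j$, the interval $[y_j,y_{j+1}]$ and the two ends of $e_j$. This gives subgraphs $X_1^j,\dots,X_{t_j}^j$. Let $X_i$ be the union of the $X_i^j$ over all $j$ with $t_j\ge i$. It is connected, since $X_i^j$ and $X_i^{j+1}$ share the vertex $(y_{j+1},2^{-i})$.

Suppose that $u\in X_i^j$ and $u'\in X_{i'}^{j'}$ are at distance less than $\Delta$, where $i\neq i'$ and $j\le j'$. By Lemma~\ref{lem:reroute} we have $j\neq j'$. So $j'=j+1$, and both heights are within $\Delta$ of $y_{j+1}$. Then $u$ and $u'$ have angles $2^{-i}$ and $2^{-i'}$, which differ by at least $2^{-t_{j+1}}\ge\Delta2^{-k_{j+1}}$. But the profile is at least $k_{j+1}$ along a shortest path between them, a contradiction.

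So the subgraphs $X_i$ are pairwise at distance at least $\Delta$. By Lemma~\ref{lem:model}, $K_{\aleph_0}$ is a $K$-fat minor of $U$.
\end{proof}

\section{Exponential lower bound for finite hosts}\label{sec:fin}

In this section we prove Theorem~\ref{thm:fin}. We may assume that $t\ge2$.

\subsection{Writing words on tubes}

All the constants that we now define depend only on $K$, $t$ and $D$. Let $L=D$ and $\rho(r)=D(r+1)$, and let $R$ and $\Delta$ be as in \eqref{eq:R}. Let $\sigma,M,k_0$ be given by Lemma~\ref{lem:reroute}, and let $m=\rho(DM+2R)$. Increasing $k_0$ if necessary, we assume that $k_0\ge2m+3$. Set
\[
R'=R+D\beta(m),\qquad\lambda=D^2,\qquad\mu=D(2R'+1),\qquad F=4^{\mu+1},\qquad Q=2(2\lambda+3).
\]
Choose integers $0=b_0<b_1<\dots<b_Q$, one after the other, such that for every $q\in[Q]$,
\begin{equation}\label{eq:depths}
2^{b_q}>F(2\omega_q+1)2^{b_{q-1}},\qquad\text{where }\omega_q=\lambda(4b_q+2^{k_0})+\mu.
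\end{equation}
This is possible because $\omega_q$ is linear in $b_q$. Set
\[
W=6b_Q+2^{k_0},\qquad S=\lambda(2b_Q+W)+\mu+2m+1,\qquad d=\tbinom t2+2.
\]
Finally, choose an integer $\Gamma\ge(\lambda+1)S$ such that
\begin{equation}\label{eq:gap}
\Gamma/D-1-2R\ge K+D(W+2\sigma+\Delta+1).
\end{equation}

Let $r\ge1$. To each word $x=(x_1,\dots,x_r)\in[Q]^r$ we associate a tube $T_x$. It consists of $d$ identical \emph{blocks}, separated by gaps of length $\Gamma$. Block $j$ is the interval of heights $I_j=[y_j,y_j+(r+1)S]$, where $y_j=(j-1)((r+1)S+\Gamma)$, and the tube ends with block $d$. For $j\in[d]$ and $i\in[r]$, there is a \emph{bulge} of \emph{type} $x_i$ with \emph{centre} $z=y_j+iS$. This means that the profile equals $k_0+b_{x_i}-|h-z|$ at the heights $h$ with $|h-z|<b_{x_i}$. The bulges are disjoint since $S>2b_Q$. Outside the bulges, the profile equals $k_0$.

The \emph{anchors} are the $2d$ vertices of angle $0$ in the first and last levels of the blocks. They do not depend on $x$. Note that $|V(T_x)|\le Cr$, where $C$ depends only on $K$, $t$ and $D$.

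From any vertex of a bulge, at most two edges lead to the next level away from the centre. So from any vertex we reach a level of length $2^{k_0}$ in at most $2b_Q$ steps, changing the height by at most $b_Q$. We then reach the line of angle $0$ in at most $2^{k_0-1}$ steps. Hence, for all vertices $u,v$ of $T_x$,
\begin{equation}\label{eq:dist}
d_{T_x}(u,v)\le|h(u)-h(v)|+W.
\end{equation}
Similarly, the central level of a bulge of type $q$ has diameter at most $4b_q+2^{k_0}$ in $T_x$.

Call a permutation $\pi$ of $[r]$ \emph{slow} if $|\pi(i)-\pi(i-1)|\le\lambda+1$ for all $i\in[r]$, where $\pi(0)=0$. There are at most $(2\lambda+3)^r$ slow permutations.

\begin{lemma}\label{lem:words}
Let $U$ have no $K$-fat $K_t$-minor, and let $x,x'\in[Q]^r$. Let $f$ and $g$ be $D$-embeddings of $T_x$ and $T_{x'}$ in $U$ that agree on the anchors. Then there is a slow permutation $\pi$ such that $x'_i\le x_{\pi(i)}$ for all $i\in[r]$.
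\end{lemma}

\begin{proof}
Write $T=T_x$ and $T'=T_{x'}$. Suppose first that each $T'[I_j]$ contains an excursion of span more than $m$. By Lemma~\ref{lem:excursion}, we obtain $d$ jumps over $f$ of span more than $M$. The excursions are pairwise at distance at least $\Gamma$ in $T'$, so the jumps are pairwise at distance at least $\Gamma/D-1-2R$ in $U$. By \eqref{eq:gap}, this is at least $K$, and feet of different jumps are at distance more than $W+2\sigma+\Delta$ in $T$. By \eqref{eq:dist}, their heights differ by more than $2\sigma+\Delta$. Corollary~\ref{cor:finitejumps} now gives a $K$-fat $K_t$-minor, a contradiction.

So some $T'[I_j]$ contains no excursion of span more than $m$. Its two anchors are near, and their heights differ by more than $2m$. By Lemma~\ref{lem:close}, there is a map $\varphi\colon V(T'[I_j])\to V(T)$ with $d_U(g(u),f(\varphi(u)))\le R'$ for all $u$. We can take $\varphi(u_0)=u_0$ for the anchor $u_0=(y_j,0)$. As $f$ and $g$ are $D$-embeddings, all vertices $u,v$ of $T'[I_j]$ satisfy
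\begin{equation}\label{eq:phi}
d_T(\varphi(u),\varphi(v))\le\lambda\, d_{T'}(u,v)+\mu\qquad\text{and}\qquad d_{T'}(u,v)\le\lambda\, d_T(\varphi(u),\varphi(v))+\mu.
\end{equation}
In particular, the fibres of $\varphi$ have diameter at most $\mu$, and thus size at most $F$.

Let $i\in[r]$ and $q=x'_i$. Level $y_j+iS$ of $T'$ has $2^{k_0+b_q}$ vertices. Its image under $\varphi$ has at least $2^{k_0+b_q}/F$ vertices, and by \eqref{eq:phi} it meets at most $2\omega_q+1$ levels of $T$. By \eqref{eq:depths}, one of these levels has more than $2^{k_0+b_{q-1}}$ vertices, so it belongs to a bulge of type at least $q$. We can therefore choose a vertex $u_i$ of height $y_j+iS$ such that $\varphi(u_i)$ lies in a bulge of $T$ of type at least $x'_i$. Let $z_i$ be the centre of this bulge, and let $z_0=y_j$.

By \eqref{eq:dist} and \eqref{eq:phi}, for every $i\in[r]$,
\[
|z_i-z_{i-1}|\le\lambda(S+W)+\mu+2b_Q\le(\lambda+1)S.
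\]
The centres in other blocks are at distance more than $\Gamma\ge(\lambda+1)S$ from $I_j$. By induction on $i$, all the $z_i$ thus lie in $I_j$. So $z_i=y_j+\pi(i)S$ for some map $\pi\colon[r]\to[r]$, which satisfies $|\pi(i)-\pi(i-1)|\le\lambda+1$ and $x'_i\le x_{\pi(i)}$.

It remains to check that $\pi$ is injective. If $z_i=z_{i'}$, then \eqref{eq:dist} and \eqref{eq:phi} give
\[
|i-i'|\,S\le d_{T'}(u_i,u_{i'})\le\lambda(2b_Q+W)+\mu<S,
\]
and hence $i=i'$.
\end{proof}

\subsection{Counting words}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
Let $N=|V(U)|$ and $r=\lfloor n/C\rfloor$, where $n\ge C$. For each $x\in[Q]^r$, the tube $T_x$ is a connected planar graph with at most $n$ vertices and maximum degree at most $4$. Fix a $D$-embedding of it in $U$. There are at most $N^{2d}$ ways to map the anchors. So there is a set $\mathcal W$ of at least $Q^r/N^{2d}$ words whose embeddings agree on the anchors.

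Choose $x\in\mathcal W$ with $\sum_ix_i$ minimum. For each $x'\in\mathcal W$, Lemma~\ref{lem:words} gives a slow permutation $\pi$ with $x'_i\le x_{\pi(i)}$ for all $i$. By the choice of $x$, all these inequalities are equalities, so $\pi$ determines $x'$. Therefore
\[
Q^r/N^{2d}\le|\mathcal W|\le(2\lambda+3)^r.
\]
As $Q=2(2\lambda+3)$, we obtain $N\ge2^{r/(2d)}\ge2^{n/(4dC)}$.
\end{proof}

\section{Conclusion}\label{sec:ccl}

The tubes used for Theorem~\ref{thm:fin} have levels of bounded length, so their pathwidth is bounded in terms of $K$, $t$ and $D$. This is consistent with Theorem~\ref{thm:tw}, in which the excluded clique grows with the treewidth of the embedded graphs. The hosts in Theorem~\ref{thm:tw} have quasi-polynomial order, whereas polynomial order is possible for subgraphs \cite{BEGHRW}. We do not know whether allowing some distortion removes this difference.

\begin{problem}
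Given $w$, are there $w'$ and $D$ such that, for all $n$, the connected $n$-vertex graphs of treewidth at most $w$ have $D$-embeddings in a single graph of treewidth at most $w'$ and order polynomial in $n$?
\end{problem}

Our proofs use the lower bound on distances to keep the rerouted lines and the jumps apart. They therefore say nothing about \emph{regular maps}, that is, Lipschitz maps whose fibres have bounded size, which may fold a tube onto itself.

\begin{problem}
Is there a countable planar graph of bounded degree to which every countable connected planar graph of bounded degree admits a regular map?
\end{problem}

\end{document}
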